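\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\title{Connecting Tropical Varieties by Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical variety of a prime ideal over an algebraically closed valued
field is connected in codimension one. We give an elementary proof of this
theorem, valid in every characteristic. After a Noether normalization, a
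failure of connectivity splits a characteristic polynomial into two factors
whose coefficients are Laurent series. Liouville's argument shows that these
series are finite, and this contradicts primality. No Bertini theorem, lifting
theorem for tropical intersections, or earlier connectedness theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

A tropical variety is usually computed by finding one of its facets and then
walking from facet to facet. For a prime ideal such a walk reaches every
facet. The purpose of this paper is to prove this fact from first principles.

Let $k$ be a field with a valuation $\val : k^* \to \rr$, possibly trivial,
and put $|c| = e^{-\val(c)}$. Consider a Laurent polynomial
$g = \sum c_u \xx^u$ in $k[\xx^{\pm 1}] = k[x_1^{\pm1},\ldots,x_n^{\pm1}]$
and a vector $w \in \rr^n$. The {\em size} of the term $c_u\xx^u$ at $w$ is
$|c_u|\,e^{-u\cdot w}$, and $|g|_w$ denotes the largest size of a term of $g$.
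A term is {\em dominant} at $w$ if all other terms have smaller size. The
{\em tropical variety} of an ideal $I$ is the closed set
$$ \TT(I) \quad = \quad \{\, w \in \rr^n \,:\,
\hbox{no element of $I$ has a dominant term at $w$}\,\}. $$
For $k=\cc$ with the trivial valuation, $g$ has a dominant term at $w$ exactly
when its initial form ${\rm in}_w(g)$ is a monomial. For instance, the
tropical variety of $\langle xy^2+y+x\rangle$ consists of the three rays
spanned by $(1,1)$, $(1,-1)$ and $(-1,0)$.

If the radical of $I$ is prime of dimension $d$, then $\TT(I)$ is the support
of a finite polyhedral complex of pure dimension $d$. This is the theorem of
Bieri and Groves \cite{BG}; see also \cite[\S\S 3.2--3.3]{MS}. Fix any such
complex. Its cells of dimension $d$ and $d-1$ are the {\em facets} and the
{\em ridges}. It is {\em connected in codimension one} if any two facets are
joined by a chain of facets in which consecutive members meet in a ridge.
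This can fail for reducible varieties, even connected ones: the ideal
$\langle x_1-1,x_2-1\rangle \cap \langle x_3-1,x_4-1\rangle$ gives two planes
in $\rr^4$ which share only the origin.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed valued field, and let
$I \subset k[\xx^{\pm1}]$ be an ideal whose radical is prime of dimension $d$.
Then $\TT(I)$ is pure of dimension $d$ and connected in codimension one.
\end{theorem}

Ideals in $k[x_1,\ldots,x_n]$ are covered as well. Inverting the variables
does not change $\TT(I)$, and it preserves the hypothesis unless $I$ contains
a monomial, in which case $\TT(I)$ is empty.

Bogart, Jensen, Speyer, Sturmfels and Thomas stated this result for the
complex numbers and for Puiseux series \cite[Theorems 3.1 and 1.2]{BJSST}, and
they based their traversal algorithm on it. Cartwright and Payne found two
errors in that proof \cite[Remark 7]{CP} and gave a correct proof in all
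characteristics. A textbook account is \cite[Theorem 3.5.1]{MS}. Maclagan and
Yu \cite{MY} later proved a higher connectivity theorem, which we do not treat
here. All of these arguments slice the variety down to a curve, and then
appeal to a separate connectedness theorem for that case.

Our contribution is a proof which projects instead of slicing, and which
treats all dimensions at once. It is modeled on a classical proof that an
irreducible complex variety is connected in the Euclidean topology
\cite[Chapter VII, \S 2]{Sha}. There one forms symmetric functions of some of
the sheets of a finite map and applies Liouville's theorem. We carry this out
over $\rr^d$, where removing a set of codimension two does no harm. The use of
projections to study tropical varieties goes back to \cite{BG}.

Section 2 collects standard facts about finite projections, with their proofs.
The connectivity argument is in Section 3. In both sections the ground field
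is complete and has value group $\rr$. Section 4 removes this restriction, and
Section 5 compares the proof with the earlier ones. Apart from the polyhedral
structure on $\TT(I)$, which is needed to state the theorem, we quote only
textbook facts about rings and fields.

\section{Projections and Characteristic Polynomials}

In Sections 2 and 3 we fix a complete, algebraically closed valued field $K$
with $\val(K^*) = \rr$, and a prime ideal $I \subset K[\xx^{\pm1}]$ of
dimension $d$. We write $X \subset (K^*)^n$ for its zero set, and we regard
the elements of the domain $A = K[\xx^{\pm1}]/I$ as functions on $X$. The
valuation is applied to points coordinatewise. Nothing in this section is new.
Part (b) of the first lemma is Kapranov's theorem, and its proof follows
\cite[\S 2.1]{EKL}.

\begin{lemma}\label{gauss}
Let $g$ be a non-zero Laurent polynomial in $m$ variables over $K$, and let
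$w\in\rr^m$.
\begin{enumerate}
\item[(a)] The maximum of $|g(z)|$ over all $z$ with $\val(z)=w$ equals
$|g|_w$.
\item[(b)] The polynomial $g$ has a dominant term at $w$ if and only if it has
no zero $z$ with $\val(z) = w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale the variables and $g$ so that $w=0$ and $|g|_0=1$. Then $|g(z)|\leq 1$
whenever $\val(z)=0$. The residue field is infinite, so the reduction of $g$
is non-zero at some point with non-zero coordinates. Any lift $z$ of this
point has $|g(z)|=1$. This proves (a).

A dominant term cannot be canceled, which gives one direction of (b). For the
other, pick $a\in\zz^m$ such that the numbers $u\cdot a$ are distinct for the
exponents $u$ of $g$. Then $g(t^{a_1},\ldots,t^{a_m})$ has the same
coefficients as $g$, and it has no root of absolute value $1$. It is therefore
a single term times a product of factors $1-ct^{\pm1}$ with $|c|<1$. The
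constant term of such a product is dominant at $0$.
\end{proof}

In particular $\val(X) \subseteq \TT(I)$. Put
$R = K[x_1^{\pm1},\ldots,x_d^{\pm1}]$, and let $\pi$ denote the projection to
the first $d$ coordinates, both on $(K^*)^n$ and on $\rr^n$. An invertible
monomial change of variables moves $\TT(I)$ by an element of
${\rm GL}_n(\zz)$, so it does not affect Theorem \ref{main}. The next lemma is
Noether normalization for the torus.

\begin{lemma}\label{noether}
After a monomial change of variables, the following hold.
\begin{enumerate}
\item[(a)] The ring $R$ embeds in $A$, and $A$ is a finite $R$-module.
\item[(b)] There are finitely many affine-linear maps
$\lambda:\rr^d\to\rr^n$ such that each $p\in\TT(I)$ equals $\lambda(\pi(p))$
for one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I=0$ then $d=n$ and we are done. Otherwise take $0\neq g\in I$, and
replace $x_i$ by $x_ix_n^{M^i}$ for $i<n$. For large $M$, the terms of $g$ now
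have distinct degrees in $x_n$. The highest and lowest coefficients of $g$
with respect to $x_n$ are thus units, so $x_n$ and $x_n^{-1}$ are integral
over $K[x_1^{\pm1},\ldots,x_{n-1}^{\pm1}]/I'$, where $I'$ is the contraction
of $I$. At a point $p\in\TT(I)$, two terms of $g$ have equal size. Hence $p_n$
is one of finitely many affine-linear functions of the point
$(p_1,\ldots,p_{n-1})$, which lies in $\TT(I')$. Now apply induction on $n$ to
the $d$-dimensional prime ideal $I'$.
\end{proof}

We use these coordinates from now on. By (b), the map $\pi:\TT(I)\to\rr^d$ has
finite fibers, and preimages of compact sets are compact. It also follows
from (b) that for each $f\in A$ there is a constant $C$ with
\begin{equation}\label{growth}
|f(\xi)| \;\leq\; e^{C(1+\|\val(\pi(\xi))\|)}
\qquad\hbox{for all } \xi\in X.
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm.

Let $N$ be the degree of $\Frac(A)$ over $\Frac(R)$. For $f\in A$, let
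$P_f(t)$ be the characteristic polynomial of multiplication by $f$ in this
field extension. It satisfies $P_f(f)=0$.

\begin{lemma}\label{sheets}
Each $P_f$ lies in $R[t]$. For each $z\in (K^*)^d$, the points of $X$ over $z$
can be listed, with repetitions, as $\xi_1(z),\ldots,\xi_N(z)$ so that
\begin{equation}\label{charpoly}
P_f(z,t) \;=\; \prod_{i=1}^N \bigl(t-f(\xi_i(z))\bigr)
\qquad\hbox{for all } f\in A.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_N$ be the $R$-embeddings of $\Frac(A)$ into an
algebraic closure of $\Frac(R)$, each repeated according to the inseparable
degree. Then $P_f=\prod_i (t-\sigma_i(f))$. All $\sigma_i(f)$ lie in the
integral closure $\bar R$ of $R$ in that field. As $R$ is normal, we get
$P_f\in R[t]$. By lying over, evaluation at $z$ extends to a homomorphism
$\bar R\to K$. Its composition with $\sigma_i : A \to \bar R$ is evaluation at
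a point $\xi_i(z)\in X$ over $z$, and (\ref{charpoly}) follows. If a point
$\xi$ over $z$ were missing from the list, we could choose $f$ with $f(\xi)=1$
and all $f(\xi_i(z))=0$. Then $P_f(f)$ would take the value $1$ at $\xi$,
which is absurd.
\end{proof}

This yields the Fundamental Theorem of tropical geometry
(cf.~\cite[\S 3.2]{MS}).

\begin{corollary}\label{fundamental}
We have $\TT(I)=\val(X)$.
\end{corollary}

\begin{proof}
Let $p\notin\val(X)$. Choose $u\in\zz^n$ with $u\cdot p\neq u\cdot q$ for the
finitely many $q\in\val(X)$ over $\pi(p)$, and put $f=\xx^u$. By
(\ref{charpoly}), the polynomial $P_f$ has no zero of valuation
$(\pi(p),u\cdot p)$, so it has a dominant term there. The substitution
$t=\xx^u$ preserves the size of each term. Thus
$P_f(x_1,\ldots,x_d,\xx^u)\in I$ has a dominant term at $p$, and
$p\notin\TT(I)$.
\end{proof}

\section{Approximation and Connectivity}

We keep the notation of Section 2. For a subset $U\subseteq\rr^d$ we set
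$$ B_U \,=\, \{z\in (K^*)^d : \val(z)\in U\}
\qquad\hbox{and}\qquad X_U \,=\, \{\xi\in X:\pi(\xi)\in B_U\}. $$
A {\em ball} will mean a closed Euclidean ball of positive radius. The goal of
this section is the following case of Theorem \ref{main}.

\begin{theorem}\label{codimone}
The tropical variety of the prime ideal $I\subset K[\xx^{\pm1}]$ is connected
in codimension one.
\end{theorem}

The proof has one local and one global ingredient. The first says that, over a
small ball, regular functions can separate the branches of $\TT(I)$.

\begin{lemma}\label{approx}
{\rm (Approximation Lemma)} Let $w\in\rr^d$, and let $\Phi$ be the finite set
of points of $\TT(I)$ over $w$. For every sufficiently small $\delta>0$ there
is a ball $U$ centered at $w$ with the following properties.
\begin{enumerate}
\item[(a)] Each point of $\TT(I)$ over $U$ has distance less than $\delta$
from exactly one point of $\Phi$.
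\item[(b)] For each $p\in\Phi$, the indicator function $\chi_p:X_U\to K$ of
the set $\{\xi : \|\val(\xi)-p\|<\delta\}$ is a uniform limit of elements of
$A$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{liouville}
{\rm (Liouville Lemma)} Let $W\subseteq\rr^d$ be open, dense and connected.
Suppose that a function $\varphi:B_W\to K$ has the following properties.
\begin{enumerate}
\item[(a)] Each point of $W$ is the center of a ball $U\subseteq W$ such that
$\varphi$ is a uniform limit on $B_U$ of elements of $R$.
\item[(b)] For some constant $C$ we have
$|\varphi(z)|\leq e^{C(1+\|\val(z)\|)}$ on $B_W$.
\end{enumerate}
Then $\varphi$ is the restriction of an element of $R$.
\end{lemma}

We postpone the proofs of the two lemmas and show how they give the theorem.

\begin{proof}[Proof of Theorem \ref{codimone}]
Suppose the theorem fails. Then the facets fall into two non-empty classes
such that no facet in one class shares a ridge with a facet in the other. Let
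$\Sigma_1$ and $\Sigma_2$ be the unions of the two classes. Their intersection
is a finite union of polyhedra of dimension at most $d-2$. Hence
$$ W \quad=\quad \rr^d\setminus\pi(\Sigma_1\cap\Sigma_2) $$
is open, dense and connected. (Any two points of $W$ are joined to a generic
third point by segments in $W$.) For $j=1,2$, let $\chi_j:X_W\to K$ be the
indicator function of the condition $\val(\xi)\in\Sigma_j$. Then
$\chi_1+\chi_2=1$.

The map $\pi$ has finite fibers on $\TT(I)$, so the image of each facet is
$d$-dimensional and meets $W$. By Corollary \ref{fundamental} there are points
$\eta_1,\eta_2\in X_W$ with $\chi_j(\eta_j)=1$. Choose $f\in A$ which takes
distinct non-zero values at the finitely many points of $X$ over
$\pi(\eta_1)$ and $\pi(\eta_2)$. For $z\in B_W$ define
$$ Q_j(z,t) \quad=\quad \prod_{i=1}^N \bigl(\,t-(\chi_jf)(\xi_i(z))\,\bigr). $$

We claim that each coefficient of $Q_j$ satisfies the hypotheses of Lemma
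\ref{liouville}. Condition (b) follows from (\ref{growth}). For (a), let
$w\in W$. Each $p\in\Phi$ lies in just one of the closed sets
$\Sigma_1,\Sigma_2$. Apply Lemma \ref{approx} with $\delta$ smaller than the
distance from each $p$ to the other set, and shrink $U$ so that
$U\subseteq W$. On $X_U$, the function $\chi_j$ is the sum of the $\chi_p$
with $p\in\Phi\cap\Sigma_j$. It is therefore the uniform limit of a sequence
$a_m\in A$. Since $f$ is bounded on $X_U$, formula (\ref{charpoly}) shows that
the coefficients of $P_{a_mf}\in R[t]$ converge uniformly on $B_U$ to those of
$Q_j$. This proves the claim, and so $Q_1,Q_2\in R[t]$.

At each point of $X_W$, one of $\chi_1f,\chi_2f$ equals $f$ and the other
equals $0$. Thus $Q_1Q_2=t^NP_f$ on $B_W$. By Lemma \ref{gauss}(a) this is an
identity in $R[t]$. Substituting $t=f$ gives
$$ Q_1(f)\cdot Q_2(f) \;=\; 0 \qquad\hbox{in } A. $$
Every root of $Q_1(\pi(\eta_2),t)$ is either $0$ or the value of $f$ at a
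point $\xi$ over $\pi(\eta_2)$ with $\chi_1(\xi)=1$. Such a point is not
$\eta_2$. By the choice of $f$, the function $Q_1(f)$ does not vanish at
$\eta_2$. In the same way, $Q_2(f)$ does not vanish at $\eta_1$. This is
impossible because $A$ is a domain.
\end{proof}

The next proof uses two old devices: the expansion of a reciprocal around a
dominant term, as in \cite[\S 2.1]{EKL}, and the sequence $1/(1+g^m)$,
familiar from the weak approximation theorem for absolute values.

\begin{proof}[Proof of Lemma \ref{approx}]
Take $\delta$ so small that for all $p,q\in\Phi$ and every coordinate $l$,
either $p_l=q_l$ or $|p_l-q_l|>4\delta$. Consider the points of $\TT(I)$ which
lie over the unit ball around $w$ and have distance at least $\delta$ from
$\Phi$. They form a compact set whose image under $\pi$ misses $w$. Hence (a)
holds for a small enough ball $U$.

Let $H$ be the set of uniform limits on $X_U$ of elements of $A$. These
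functions are bounded, by (\ref{growth}), so $H$ is a ring. It is closed under
uniform limits.

We first show that $1/b\in H$ whenever $b\in A$ has no zero on $X_U$. Let
$r\in R$ be the constant coefficient of $P_b$. From $P_b(b)=0$ we get $r=ab$
with $a\in A$. By (\ref{charpoly}), $r$ has no zero on $B_U$, so it has a
dominant term at each point of $U$ by Lemma \ref{gauss}(b). The regions where
the different terms dominate are open and disjoint, so a single term $c\xx^u$
dominates on all of $U$. Write $r=c\xx^u(1-s)$. Since $U$ is compact, there is
$\theta<1$ with $|s|\leq\theta$ on $X_U$. Hence
$$ 1/b \quad=\quad a\,c^{-1}\xx^{-u}\,(1+s+s^2+\cdots) \quad\in\quad H. $$

Now fix $p\in\Phi$. For each coordinate $l$ and each sign, choose a term
$g=cx_l^{\pm1}$ with
$$ \val(g(\xi)) \quad=\quad 2\delta\,\pm\,(\val(x_l(\xi))-p_l). $$
Let $\xi\in X_U$, and let $q\in\Phi$ be the point near $\val(\xi)$. The
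quantity in parentheses lies in $(-\delta,\delta)$ if $q_l=p_l$, and outside
$[-3\delta,3\delta]$ otherwise. So $\val(g)$ never lies in $[-\delta,\delta]$
on $X_U$. It follows that $1+g^m$ has no zero on $X_U$ for $m \geq 1$, and
that $1/(1+g^m)\in H$ differs by at most $e^{-m\delta}$ from the indicator
function of $\{\val(g)>0\}$. This indicator function therefore lies in $H$.
All $2n$ terms $g$ have positive valuation at $\xi$ exactly when $q=p$. The
product of their indicator functions is thus $\chi_p$, and $\chi_p\in H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{liouville}]
Consider any non-empty set $U\subseteq\rr^d$ and any sequence $g_m\in R$ which
converges uniformly on $B_U$ to a function $\psi$. By Lemma \ref{gauss}(a),
the sequence is Cauchy for the norm $|\cdot|_w$, for each $w\in U$. Since $K$
is complete, the coefficient of $\xx^u$ in $g_m$ tends to a limit $c_u\in K$.
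With the weights $e^{-u\cdot w}$, this convergence is uniform in $u$. Passing
to the limit in Lemma \ref{gauss}(a) gives
\begin{equation}\label{cauchy}
\sup_{u\in\zz^d}\,|c_u|\,e^{-u\cdot w} \;=\; \sup_{\val(z)=w}|\psi(z)|
\qquad\hbox{for all } w\in U.
\end{equation}

Each ball in hypothesis (a) thus provides a family $(c_u)$ for $\varphi$. If
two such balls meet, then their families agree: apply (\ref{cauchy}) on the
intersection to the difference of the two sequences. As $W$ is connected, one
family $(c_u)$ serves for all the balls. By (\ref{cauchy}) and (b),
$$ |c_u| \;\leq\; e^{\,u\cdot w\,+\,C(1+\|w\|)} $$
for all $w\in W$, and hence by density for all $w\in\rr^d$. Take $w=-\rho u$
and let $\rho\to\infty$. This shows that $c_u=0$ whenever $\|u\|>C$. So
$g=\sum c_u\xx^u$ lies in $R$, and (\ref{cauchy}) applied to $\psi=\varphi-g$
on each ball gives $\varphi=g$.
\end{proof}

\begin{remark}\label{purity}
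We quoted purity from \cite{BG}, but it also follows from Lemma \ref{approx}
and formula (\ref{cauchy}), whose proofs do not use it. Let $p\in\TT(I)$, and
apply Lemma \ref{approx} at $w=\pi(p)$. By (\ref{charpoly}), the function
$$ \psi(z) \;=\; 1-\prod_{i=1}^N\bigl(1-\chi_p(\xi_i(z))\bigr) $$
is a uniform limit on $B_U$ of elements of $R$. It is not identically zero,
because $p\in\val(X)$. By (\ref{cauchy}), for every $w'\in U$ it is non-zero
at some point of valuation $w'$. So every $w'\in U$ has a preimage in $\TT(I)$
within $\delta$ of $p$. Thus $\pi:\TT(I)\to\rr^d$ is an open map with finite
fibers, and every maximal cell has dimension $d$.
\end{remark}

\section{Ground Fields}

To pass from Theorem \ref{codimone} to Theorem \ref{main} we need the
well-known fact that a tropical variety does not change when the field is
extended. This is a matter of linear algebra.

\begin{lemma}\label{extend}
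If $k\subseteq K$ is any extension of valued fields and $I$ is an ideal in
$k[\xx^{\pm1}]$, then $\TT(I)=\TT(I K[\xx^{\pm1}])$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Conversely, suppose that $h=\sum c_ih_i$
has a dominant term at $w$, where $c_i\in K$ and $h_i\in I$. Perform
Gauss--Jordan elimination over $k$ on the $h_i$, always taking as pivot a term
of largest size in its row. We may then assume that each $h_i$ has a term of
size $|h_i|_w$ whose monomial occurs in no other $h_j$. These terms cannot
cancel in the sum, so $|h|_w=\max_i|c_ih_i|_w$. Since $h$ has a dominant term,
only one index $i$ attains this maximum. Then $|h-c_ih_i|_w<|h|_w$, and so
$h_i$ has a dominant term at $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A product of Laurent polynomials with dominant terms at $w$ has a dominant
term at $w$. Hence $\TT(I)=\TT(\sqrt I)$, and we may assume that $I$ is prime.
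Embed $k$ in a field $K$ as in Section 2. For complex numbers or Puiseux
series, the Hahn series field $\cc(\!(\epsilon^{\rr})\!)$ will do. In general,
give the group algebra $k[\epsilon^\rr]$ the valuation
$\sum c_a\epsilon^a\mapsto\min_a(\val(c_a)+a)$, extend it to an algebraic
closure of the fraction field, and complete. The completion is again
algebraically closed \cite[Proposition 3.4.1/3]{BGR}. Since $k$ is
algebraically closed, the ideal $IK[\xx^{\pm1}]$ is prime of dimension $d$.
Now apply Lemma \ref{extend}, Remark \ref{purity} and Theorem \ref{codimone}.
\end{proof}

\begin{remark}
Cartwright and Payne also allow $k$ to be complete, or real closed with convex
valuation ring. Their reduction \cite[Proposition 4]{CP} applies here without
change. For these fields the valuation extends uniquely to $\bar k$. The
minimal primes of $I\bar k[\xx^{\pm1}]$ are conjugate over $k$, so they all
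have the same tropical variety, namely $\TT(I)$. Theorem \ref{main} can be
applied to any one of them.
\end{remark}

\section{Projecting versus Slicing}

A proof by slicing has three tasks. It must keep the slice irreducible,
identify the tropical variety of the slice, and settle the case of curves. In
\cite{CP} these are handled by Bertini's irreducibility theorem \cite{Jou},
the lifting theorem of Osserman and Payne \cite{OP}, and the connectedness of
Berkovich analytifications \cite{Ber}. An alternative for the last step,
outlined in \cite[Remark 6]{CP}, uses tropical compactifications and Zariski's
connectedness theorem. None of the three tasks arises in Section 3.
Codimension two enters only through the connectedness of $W$, and curves are
simply the case in which $\Sigma_1\cap\Sigma_2$ is empty.

\begin{example}
The polynomial $xy^2+y+x$ from the Introduction is the one used in
\cite[Remark 7]{CP} to exhibit the errors in \cite{BJSST}. It is irreducible,
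but the slice of its tropical curve at $\val(x)=1$ consists of two points. Let
us instead project to the $x$-axis. Over $W=(0,\infty)$ the rays $(1,1)$ and
$(1,-1)$ are disjoint. For the first ray and $f=y$, the construction of
Section 3 gives
$$ Q_1 \quad=\quad t\,\bigl(\,t+x+x^3+2x^5+5x^7+\cdots\bigr). $$
This series is infinite, and the only hypothesis of Lemma \ref{liouville}
which fails is the density of $W$. If the two branches stayed apart over all
of $\rr$, then the series would terminate and $xy^2+y+x$ would factor. \qed
\end{example}

\end{document}
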